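\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\p}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\less}{\smallsetminus}
\newcommand{\Ii}{{\mathcal I}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Ham}{{\rm Ham}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
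\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{The kernel of the Seidel representation on toric loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A circle in the torus of a closed toric symplectic manifold $M$ can contract in the Hamiltonian group only if its generator is a mass linear function with integer coefficients. We prove that this condition holds exactly if the Seidel element of the circle is trivial, and exactly if the associated bundle over $S^2$ has the Gromov--Witten invariants of $M\times S^2$. There is no restriction on the dimension or on the first Chern class. We also determine which circles actually contract when $M$ is Fano, has real dimension at most six, or is a projective bundle over $\CP^1$. In particular, monotone polytopes carry no essential mass linear functions.
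\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\om,T)$ be a closed toric symplectic manifold of dimension $2n$, with moment polytope
$$
\De(\ka)=\{y\in\ft^*:\langle\eta_i,y\rangle\le\ka_i,\ i=1,\dots,N\}.
$$
Here $\eta_i\in\ft_\Z$ is the primitive outward conormal to the facet $F_i$. Each $H\in\ft_\Z$ generates a loop $\La_H$ in $\Ham(M,\om)$, and hence a toric bundle $M\to M_H\to S^2$. We are concerned with the following problem.

\begin{quest}\label{qu:main}
For which $H$ is the loop $\La_H$ contractible in $\Ham(M,\om)$?
\end{quest}

Let $B(\ka)$ be the barycenter of $\De(\ka)$. The element $H$ is {\bf mass linear} if there are constants $\ga_i$, its {\bf coefficients}, such that
$$
H(B(\ka))=\sum\ga_i\ka_i
$$
as $\ka$ varies in its chamber. The coefficients are then rational, and $H=\sum\ga_i\eta_i$. McDuff and Tolman showed that $\La_H$ can contract only if $H$ is mass linear with integer coefficients \cite[Prop.~1.22]{MT1}.

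Some mass linear functions come from symmetries of $\De$. Call two facets equivalent if their divisors are homologous. If the $\ga_i$ sum to zero over each equivalence class, then $\sum\ga_i\eta_i$ is mass linear with these coefficients and is called {\bf inessential}. When the $\ga_i$ are also integers, its loop contracts in the isometry group \cite[Prop.~1.18, Lemma~1.27]{MT1}. The remaining mass linear functions are {\bf essential}. They exist from $n=3$ onwards, and have been classified for $n\le4$ \cite{MT1,MT2}.

In \cite{Mc2} McDuff asked whether every mass linear function has a multiple whose loop contracts. She proved the cohomological form of this statement: $H$ is mass linear exactly if the algebra $H^*(M_H;\Q)$ splits compatibly with the fibration \cite[Thm.~1.14]{Mc2}. Shelukhin \cite{Sh} and Vi\~na \cite{Vi} studied further obstructions coming from characteristic numbers.

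\head{Holomorphic curves.}
The main symplectic invariant of Hamiltonian loops is the Seidel representation \cite{Se,LMP,Mc1}, which counts holomorphic sections of $M_H$. We use the Novikov ring of $H_2(M;\Z)$. The Seidel element is then a unit of quantum cohomology, defined up to a Novikov monomial, and we call it {\bf trivial} if it is a monomial times $1$. We show that a single combinatorial condition controls all these curve counts.

\begin{thm}\label{thm:main}
For every closed toric symplectic manifold and every $H\in\ft_\Z$ the following are equivalent.
\begin{itemize}
\item[(i)] $H$ is mass linear with integer coefficients.
\item[(ii)] The Seidel element of $\La_H$ is trivial.
\item[(iii)] There is a ring isomorphism $H^*(M\times S^2;\Z)\to H^*(M_H;\Z)$, inducing the identity on the cohomology of the fiber and of the base, that identifies the Gromov--Witten invariants of the two manifolds in every genus.
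\end{itemize}
\end{thm}

\begin{cor}
The Seidel element of $\La_H$ has finite order exactly if $H$ is mass linear. Its order is then the least common denominator of the coefficients of $H$.
\end{cor}

\begin{rmk}\rm
(i) Seidel elements of toric loops are in general infinite sums. Their leading terms, and their values in the Fano case, were found in \cite{MT0}. When $c_1$ is nef they are given by the mirror map \cite{GI,CLLT}. In general they correspond to monomials on the mirror under a nonexplicit change of variables \cite{Ir2}. Theorem~\ref{thm:main} is an exact cancellation among these sums, and the main difficulty is that $c_1$ need not be nef.

\noindent(ii) Suppose that $M$ is a projective bundle and that $\La_H$ acts trivially on its base. Then Theorem~\ref{thm:main} is closely related to Fan's theorem \cite{Fan} that the invariants of a projective bundle depend only on its base and Chern classes. Our argument does not use any such fibration of $M$.

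\noindent(iii) A trivial Seidel element stays trivial if one specializes the Novikov variables. However, specialization may enlarge the kernel; cf. \cite{AL}.
\end{rmk}

\head{Contracting loops.}
Theorem~\ref{thm:main} answers McDuff's question positively at the level of Gromov--Witten theory. It does not produce a contraction, and Question~\ref{qu:main} remains open in general. We settle it in the following cases.

\begin{thm}\label{thm:contr}
Suppose that $M$ is Fano, or that $n\le3$, or that $M$ is a toric projective bundle over $\CP^1$. Then, for every $\ka$ in the chamber, $\La_H$ contracts in $\Ham(M,\om)$ exactly if $H$ is mass linear with integer coefficients.
\end{thm}

In particular, there are essential functions whose loops contract. The Fano case rests on the next result, which answers \cite[Question~2.12]{Mc2}.

\begin{prop}\label{prop:fano}
If $M$ is Fano, every mass linear function on $\De$ is inessential.
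\end{prop}

\head{Organization of the paper.}
In \S\ref{s:prelim} we fix notation and show that (ii) implies (i) in Theorem~\ref{thm:main}. The converse needs two combinatorial results. The residue identity of \S\ref{s:res} shows that $M_H$ and $M\times S^2$ have the same invariants in fiber classes. This forces the eigenvalues of the Seidel element to be constants. The wall crossing argument of \S\ref{s:wall} shows that these constants equal $1$. We combine the two in \S\ref{s:GW}, and prove Theorem~\ref{thm:contr} in \S\ref{s:contr}.

Several of our tools have a history. Pairing two hypergeometric series by localization is due to Givental \cite{Gi1}. Difference equations for partition functions go back to Dahmen--Micchelli \cite{DM}. The relation between critical points of the mirror, flags, and the minimal model program appears in Szenes--Vergne \cite{SV} and Gonz\'alez--Woodward \cite{GW}.

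\section{Bundles and Seidel elements}\label{s:prelim}

\subsection{The cohomological criterion}
Put $k=N-n$ and
$$
L=H_2(M;\Z)=\Bigl\{d\in\Z^N:\sum d_i\eta_i=0\Bigr\}.
$$
The class $x_i\in L^*=H^2(M;\Z)$ dual to $F_i$ is the function $d\mapsto d_i$. We have $[\om]=\sum\ka_ix_i$ and $c_1=\sum x_i$. Write $x_I=\prod_{i\in I}x_i$ and $F_I=\bigcap_{i\in I}F_i$, and call $I$ a {\bf face set} if $F_I\neq\emptyset$. Then $H^*(M)$ is the quotient of $\Sym L^*$ by the $x_I$ for which $I$ is not a face set.

For each vertex $v$, the $x_i$ with $v\notin F_i$ form a basis of $L^*$ in which every K\"ahler class has positive coordinates. Consequently, for $e\in L$,
\begin{equation}\label{eq:eff}
\{i:e_i<0\}\text{ is a face set}\ \Longrightarrow\ \om'(e)\ge0\text{ for all K\"ahler }\om'.
\end{equation}
Call a vector {\bf irrational} if it lies in no proper rational subspace. The conditions in Theorem~\ref{thm:main} do not depend on $\ka$, so in its proof we take $[\om]$ to be irrational.

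Write $H=\sum\ga_i\eta_i$ with $\ga\in\Z^N$; this determines $\ga$ up to $L$. The manifold $X=M_H$ has conormals $(\eta_i,0)$, $(0,-1)$ and $(H,1)$. (The opposite sign convention for $H$ makes no difference to our results.) We identify $H_2(X;\Z)$ with $L\oplus\Z$, so that $(d,b)$ meets the $i$th divisor $d_i-b\ga_i$ times and each of the last two divisors $b$ times. Thus $H^2(X;\Z)=L^*\oplus\Z f$, where $f$ is dual to the fiber, and the facet classes are $x_i-\ga_if$, $f$, $f$.

The next lemma restates \cite[Prop.~4.2, Thm.~4.17]{Mc2}.

\begin{lemma}\label{le:ML}
The following are equivalent.
\begin{itemize}
\item[(a)] $H$ is mass linear with coefficients $\ga_i$.
\item[(b)] Whenever $I$ is not a face set,
\begin{equation}\label{eq:R}
\sum_{i\in I}\ga_i\,x_{I\less i}=0\quad\text{in }H^*(M).
\end{equation}
\item[(c)] The subring of $H^*(X)$ generated by $L^*$ restricts isomorphically to $H^*(M)$, so that $H^*(X)=H^*(M)[f]/f^2$.
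\end{itemize}
If they hold, then $\sum\ga_i=0$.
\end{lemma}

\begin{proof}
The relations in $H^*(X)$ are $f^2=0$ and $x_I=f\sum_{i\in I}\ga_ix_{I\less i}$, where $I$ is not a face set. So (b) and (c) are equivalent.

Let $V(\ka)=\int_M e^{[\om]}$ be the volume of $\De$. The derivative $\p_I$ of the moment $H(B)V$ with respect to the $\ka_i$, $i\in I$, is the $H$-moment of $F_I$ \cite[Lemma~4.1]{Mc2}. Hence (a) implies (b).

The polytope of $X$ with class $\sum\ka_i(x_i-\ga_if)+\lambda f$ has volume $(\lambda-H(B))V$. Under (c) this volume is also $(\lambda-\sum\ga_i\ka_i)V$, which gives (a). The last claim is \cite[Prop.~4.2(i)]{Mc2}.
\end{proof}

\subsection{The associativity equation}
Let $\F$ be the field of series $\sum_{d\in L}a_dQ^d$, with $a_d\in\Q$, that have finitely many terms below any given value of $\om(d)$. It has a valuation with $\val Q^d=\om(d)$. Write the genus zero potential of $X$ as
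$$
\Phi(\tau)=\sum_{b\ge0}q^b\Phi_b(\tau),\qquad \tau\in H^*(X),\quad \Phi_b\in\F[[\tau]],
$$
where the class $(d,b)$ has weight $Q^dq^b$.

For $u\in H^*(X)$ let $\bar u$ be its restriction to the fiber. For $a\in H^*(M)$ let $fa$ be its pushforward, so that the Poincar\'e pairings satisfy $(u,fa)=(\bar u,a)$. Let $\circ$ be the product defined by $\Phi_0$ at $\tau$, and $*$ the quantum product of $M$ at $\bar\tau$. Invariants of $X$ in fiber classes with an insertion supported in a fiber are invariants of $M$; cf. \cite{Mc1}. Thus
$$
u\circ fa=f(\bar u*a).
$$

We write $\delta(u,v,w)$ for the third derivative of a function $\delta$. The linearization of the associativity (WDVV) equation at $\Phi_0$ is
\begin{equation}\label{eq:wdvv}
\delta(u\circ v,w,y)+\delta(u,v,w\circ y)=\delta(u\circ w,v,y)+\delta(u,w,v\circ y).
\end{equation}

\begin{lemma}\label{le:Y}
Suppose that $\delta$ satisfies \eqref{eq:wdvv} and $\p_f\delta=b\delta$, where $b\ge1$. Define the $H^*(M)$-valued function $Y$ by $(Y,a)=\p_{fa}\delta$. Then
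\begin{align}
\p_{fc}Y&=b\,c*Y,\label{eq:Y1}\\
\p_{u\circ w}Y&=\bar u*\p_wY+\p_u(Y*\bar w).\label{eq:Y2}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{eq:wdvv} to $(fa,v,f,f)$ with $\bar v=c$. This gives $b^2(Y,a*c)=b(\p_{fc}Y,a)$, which is \eqref{eq:Y1}. Applying it to $(fa,f,u,w)$ gives
$$
b(\p_{u\circ w}Y,a)=b(\p_wY,a*\bar u)+\p_u(\p_{f\bar w}Y,a).
$$
Now use \eqref{eq:Y1} in the last term.
\end{proof}

The lemma applies to $\delta=\Phi_1$ with $b=1$, and we denote the resulting function $Y$ by $S(\tau)$. The Seidel element of $\La_H$ is $S(0)$. Changing $\ga$ by an element of $L$ multiplies it by the corresponding monomial or its inverse. It follows from this description that (iii) implies (ii) in Theorem~\ref{thm:main}.

\head{Proof that (ii) implies (i).}
Choose $\ga$ so that $S(0)=1$, and work at $\tau=0$. Since $1$ is the unit for every value of $\tau$, equation \eqref{eq:Y2} becomes
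$$
dS(u\circ w)=\bar u*dS(w)+\bar w*dS(u).
$$
So $\ker dS$ is a subalgebra for $\circ$. It contains $L^*$ by the divisor equation. By \eqref{eq:Y1} we have $dS(fc)=c$, so this subalgebra has dimension $\dim H^*(M)$.

Monomials in $L^*$ that are independent for the cup product are also independent for $\circ$, because the two products agree modulo terms of positive valuation. Hence the subring of $H^*(X)$ generated by $L^*$ has rank at most that of $H^*(M)$. It surjects onto $H^*(M)$, so Lemma~\ref{le:ML}(c) holds. \qed

\medskip
From now on, unless we say otherwise, $\ga\in\Z^N$ satisfies the conditions of Lemma~\ref{le:ML}.

\section{A residue identity}\label{s:res}

\subsection{Residues at lattice points}
Let $\xi=(\xi_1,\dots,\xi_N)$ denote a point of $L\otimes\C$. If $G$ is holomorphic near $e\in L$, its Taylor series defines a class $G(e+x)\in H^*(M;\C)$. If $R$ is meromorphic and $R_e:=R\cdot\prod_{i=1}^N(\xi_i-e_i)$ is holomorphic near $e$, we put
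$$
\res_eR=\int_MR_e(e+x).
$$

\begin{lemma}\label{le:res}
Let $Z_1,\dots,Z_N\subset\Z$ be finite sets, and let $A$ be a polynomial. If
$$
R=\frac{A(\xi)}{\prod_i\prod_{r\in Z_i}(\xi_i-r)}
$$
has degree less than $-k$, then $\sum_{e\in L}\res_eR=0$. Only finitely many terms are nonzero.
\end{lemma}

\begin{proof}
Multiplying numerator and denominator by the same factors, we may assume that each $Z_i$ is nonempty. Let the torus $L\otimes S^1$ act on $\bigoplus_i\C^{Z_i}$ with weight $x_i$ on the $i$th summand. Its quotient at level $[\om]$ is an iterated wedge of $M$, a closed manifold of complex dimension $\sum|Z_i|-k>\deg A$.

Let a circle act on the coordinate $(i,r)$ with weight $-r$. At any point of the quotient, the indices $i$ of the nonzero coordinates include all those for which $F_i$ misses some vertex $v$. The corresponding $x_i$ form a basis of $L^*$. So a fixed point determines a unique $e\in L$ such that $e_i=r$ for each nonzero coordinate $(i,r)$.

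The fixed component labelled by $e$ is the submanifold of $M$ lying over $F_I$, where $I=\{i:e_i\notin Z_i\}$. Set the equivariant parameter equal to $1$. Then the equivariant class $\xi$ restricts to $e+x$, and the normal bundle has Euler class $\prod_i\prod_{r\in Z_i\less e_i}(x_i+e_i-r)$. By the localization formula, $\sum_e\res_eR$ is the equivariant integral of $A(\xi)$. This vanishes for reasons of degree.
\end{proof}

\subsection{Inserting the digamma function}
Let $\psi=\Gamma'/\Gamma$, and define
$$
\Psi(\xi)=\sum_i\ga_i\,\psi(1+\xi_i),\qquad
\rho_m(u)=\frac{\Gamma(u-m)}{\Gamma(u+1)}\quad(m\in\Z).
$$
For $m\ge0$ we have $\rho_m(u)=1/\prod_{s=0}^m(u-s)$, while for $m<0$ the function $\rho_m$ is a polynomial. In both cases its degree is $-m-1$. The poles of $\psi(1+u)$ are simple, lie at the negative integers, and have residue $-1$. In particular they avoid the poles of $\rho_m$.

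\begin{prop}\label{prop:res}
Let $d\in L$, let $A$ be a polynomial of degree less than $n+c_1(d)$, and put $R=A\prod_i\rho_{d_i}(\xi_i)$. Then
$$
\sum_{e\in L}\res_e(R\Psi)=0,
$$
and only finitely many terms are nonzero.
\end{prop}

\begin{proof}
Note that $\deg R\le-k-1$.

\head{Step 1:} {\it Reduction to a boundary term.}

Put $I^-=\{j:e_j<0\}$ and $I^+=\{j:e_j>d_j\}$. Counting zeros and poles of the Gamma functions shows that
$$
R_e=\prod_{j\in I^-}(\xi_j-e_j)\prod_{j\in I^+}(\xi_j-e_j)\cdot u_e,
$$
where $u_e$ is holomorphic near $e$. Let $C$ be the set of $e$ for which both $I^-$ and $I^+$ are face sets. Applying \eqref{eq:eff} to $e$ and $d-e$ shows that $C$ is finite. For $i\in I^-$ put
$$
\alpha_i(e)=\res_e\frac R{\xi_i-e_i}=\int_Mx_{I^-\less i}\;x_{I^+}\;u_e(e+x),
$$
and put $\alpha_i(e)=0$ for the other $i$. If $e\notin C$ then $x_{I^-}x_{I^+}=0$, and \eqref{eq:R} gives
\begin{equation}\label{eq:cancel}
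\res_e(R\Psi)=-\sum_i\ga_i\alpha_i(e)=0.
\end{equation}

For a positive integer $K$ let
$$
\Psi_K=-\sum_i\ga_i\sum_{r=1}^K\frac1{\xi_i+r}.
$$
Since $\sum\ga_i=0$, the difference $\Psi-\Psi_K=\sum\ga_i\psi(1+K+\xi_i)$ tends to zero uniformly on compact sets. Lemma~\ref{le:res} applies to each term of $R\Psi_K$, and gives
$$
\sum_{e\in C}\res_e(R\Psi_K)=\Theta_K,\qquad\text{where}\quad
\Theta_K=\sum_{e\notin C}\ \sum_{i:\,e_i\ge-K}\ga_i\alpha_i(e).
$$
It therefore suffices to prove that $\Theta_K\to0$.

\head{Step 2:} {\it The boundary term is concentrated along finitely many rays.}

Suppose that $e\notin C$ and $\alpha_i(e)\ne0$. Then the facets indexed by $(I^-\cup I^+)\less i$ share a vertex $v$, and $v\notin F_i$. Every other $j$ with $v\notin F_j$ satisfies $0\le e_j\le d_j$. Let $\ell\in L$ be the vector dual to $x_i$ in the basis belonging to $v$. Then $\ell_i=1$, $\om(\ell)>0$, and $e-e_i\ell$ lies in a fixed finite set. So $e$ is within a fixed distance of the ray $-\R_+\ell$.

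There are finitely many such vectors $\ell$, and they are primitive. Hence a large $e$ is near at most one of the rays. If it is near $-\R_+\ell$, then $\alpha_i(e)$ can be nonzero only when $\ell_i=1$.

By \eqref{eq:cancel}, a point $e$ contributes to $\Theta_K$ only if there are indices $i,i'$ with $\alpha_i(e)\neq0$, $\alpha_{i'}(e)\ne0$ and $e_{i'}<-K\le e_i$. Thus, for large $K$, we have $\Theta_K=\sum_\ell\Theta_{K,\ell}$, with one term for each ray.

Fix $\ell$, and put $J=\{i:\ell_i=1\}$ and $D=\{j:\ell_j\ne0\}$. The set $D^+=\{j:\ell_j>0\}$ is not a face set, by \eqref{eq:eff} applied to $-\ell$. So $x_D=0$, and \eqref{eq:R} gives $\sum_{i\in D^+}\ga_ix_{D\less i}=0$.

Suppose that $i\in D^+$ and that $D\less i$ is a face set. Then the $\eta_j$, $j\in D\less i$, are part of a lattice basis. Since $\sum\ell_j\eta_j=0$, the integer $\ell_i$ divides every $\ell_j$, so $\ell_i=1$. Therefore
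\begin{equation}\label{eq:ray}
\sum_{i\in J}\ga_i\,x_{D\less i}=0.
\end{equation}

Write $R=G/W$, where
$$
W=\prod_{j\notin D}\ \prod_{s=0}^{d_j}(\xi_j-s),\qquad \nu=\deg W,
$$
the inner product being empty when $d_j<0$. The polynomial $W$ is invariant under translation by $\ell$. The denominator of $G$ involves only the $\xi_j$ with $j\in D$, and $\deg G\le\nu-k-1$. For $i\in J$, $w\in L$ and a function $g$ holomorphic near $w$, put
$$
\beta_i(w;g)=\res_w\frac g{W\cdot(\xi_i-w_i)}.
$$
This is the integral of $x_{D\less i}$ times a class that does not depend on $i$. By \eqref{eq:ray},
\begin{equation}\label{eq:beta}
\sum_{i\in J}\ga_i\beta_i(w;g)=0.
\end{equation}
The vertex argument at the start of this step shows that $\beta_i(w;\cdot)$ vanishes unless $w$ lies in one of finitely many cosets of $\Z\ell$. In each coset, all but finitely many $w$ have either $w_i\ge0$ for all $i\in J$, or $w_i<0$ for all $i\in J$. So, by \eqref{eq:beta}, only a fixed finite set of $w$ contributes to
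$$
\beta(g)=\sum_{w\in L}\ \sum_{i\in J:\,w_i\ge0}\ga_i\beta_i(w;g).
$$
Thus $\beta(g)$ is a fixed linear combination of finitely many derivatives of $g$ at finitely many points. Substituting $e=w-K\ell$, we find that for large $K$
$$
\Theta_{K,\ell}=\beta\bigl(G(\,\cdot-K\ell)\bigr).
$$

\head{Step 3:} {\it Summation by parts.}

Expand $G(\xi-K\ell)$ in decreasing powers of $K$. The coefficient of $K^{\deg G-m}$ is a polynomial in $\xi$ of degree at most $m$. So, uniformly on compact sets, $G(\xi-K\ell)$ differs by $O(1/K)$ from a polynomial of degree at most $\nu-k-1$. (This polynomial depends on $K$, and is zero if $\deg G<0$.) It remains to show that $\beta(g)=0$ for every polynomial $g$ of degree at most $\nu-k-1$.

Choose a polynomial $h$ of degree at most $\nu-k$ such that $g(\xi)=h(\xi)-h(\xi+\ell)$. Then $\beta_i(w;g)=\beta_i(w;h)-\beta_i(w+\ell;h)$. The function
$$
c(w)=\sum_{i\in J:\,w_i\ge0}\ga_i\beta_i(w;h)
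$$
has finite support, and
$$
\sum_{i\in J:\,w_i\ge0}\ga_i\beta_i(w;g)=c(w)-c(w+\ell)+\sum_{i\in J:\,w_i=-1}\ga_i\beta_i(w+\ell;h).
$$
Summing over $w$ gives
$$
\beta(g)=\sum_{i\in J}\ga_i\sum_{w:\,w_i=0}\beta_i(w;h)=\sum_{i\in J}\ga_i\sum_{w\in L}\res_w\frac h{W\xi_i}.
$$
The second equality holds because each term with $w_i\neq0$ contains the factor $x_D=0$. Since $h/(W\xi_i)$ has degree at most $-k-1$, the right hand side vanishes by Lemma~\ref{le:res}.
\end{proof}

\begin{cor}\label{cor:power}
We have $\sum_i\ga_ix_i^j=0$ in $H^*(M)$ for all $j\ge0$. In particular $\Psi(x)=0$.
\end{cor}

\begin{proof}
Take $d=0$, so that $C=\{0\}$. Then $\int_MA(x)\Psi(x)=0$ whenever $\deg A<n$. For $j\ge1$, the coefficient of $u^j$ in $\psi(1+u)$ is $\pm\zeta(j+1)\neq0$. The claim for $j\geq1$ now follows from Poincar\'e duality, and the case $j=0$ is in Lemma~\ref{le:ML}.
\end{proof}

\section{Wall crossing}\label{s:wall}

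\subsection{Lattice point sums}
The induction below leaves the class of smooth polytopes, so we work more generally. A {\bf system} consists of a lattice $P$, a finite list of vectors $x_i\in P$ that span $P_\R$ and lie in an open half space, and integers $\ga_i$. For $a\in P$ put
$$
\mu(a)=\sum_{m_i\in\Z_{\ge0},\ \sum m_ix_i=a}\ \ \sum_i\ga_im_i.
$$
Its generating series is
$$
\Mm=\sum_a\mu(a)y^a=\Bigl(\sum_i\frac{\ga_i\,y^{x_i}}{1-y^{x_i}}\Bigr)\prod_j\frac1{1-y^{x_j}}.
$$
A {\bf wall} is a hyperplane spanned by some of the $x_i$, and a {\bf region} is a component of the complement of the walls. The function $\mu$ is a linear combination of vector partition functions, so it is a quasipolynomial on each region \cite{DM,St}. A region is {\bf null} if $\mu$ vanishes on it.

\begin{lemma}\label{le:null}
In the system $(L^*,x_i,\ga_i)$ of a mass linear function, each region in the K\"ahler cone is null.
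\end{lemma}

\begin{proof}
Let $a=\sum\ka_ix_i$ be K\"ahler, with $\ka\in\Z^N$. Then $\mu(a)$ is the sum of the function $\sum\ga_i\ka_i-H$ over the lattice points of $\De(\ka)$. By mass linearity, the integral of this function over $\De(\ka+h)$ is $-(\sum\ga_ih_i)V(\ka+h)$.

The Khovanskii--Pukhlikov formula \cite{KP} says that the sum is obtained from this integral by applying $\prod_j{\rm td}(\p/\p h_j)$ at $h=0$, where ${\rm td}(u)=u/(1-e^{-u})$. Therefore
$$
\mu(a)=-\int_Me^a\prod_j{\rm td}(x_j)\sum_i\ga_i\frac{{\rm td}'(x_i)}{{\rm td}(x_i)},
$$
which vanishes by Corollary~\ref{cor:power}.
\end{proof}

\begin{lemma}\label{le:wall}
Let $\ell:P\to\Z$ be a primitive linear function whose kernel is a wall, and suppose that $\sum\ell(x_i)>0$. Let $U$ be a component of the complement of the other walls in this one. Suppose that the region adjacent to $U$ on the side $\ell>0$ is null. Then so is the region on the side $\ell<0$.

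If in addition $U$ meets the cone generated by the $x_i\in\ker\ell$, then:
\begin{itemize}
\item[(a)] for each integer $j\neq0$, the $\ga_i$ with $\ell(x_i)=j$ sum to zero;
\item[(b)] $U$ lies in a null region of the system formed by the $x_i\in\ker\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $\ell(a)$ the level of $a$. Say that a function $\phi$ on $P$ is {\it negligible at level $j$} if, for each $a$ of level $j$, we have $\phi(a+u)=0$ for all lattice points $u\in U$ sufficiently far from the other walls. By hypothesis, $\mu$ is negligible at every positive level. We show by descending induction that it is negligible at every level.

Let $I_+$, $I_0$ and $I_-$ be the sets of $i$ for which $\ell(x_i)$ is positive, zero and negative respectively. Put $b_\pm=\sum_{I_\pm}|\ell(x_i)|$, so that $b_+>b_-$. From the formula for $\Mm$ we see that
\begin{align*}
&\textstyle\prod_{i\in I_+}(1-y^{x_i})^2\,\Mm\quad\text{has no terms of level}>b_+,\\
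&\textstyle\prod_{i\in I_-}(1-y^{x_i})^2\,\Mm\quad\text{has no terms of level}<-b_-.
\end{align*}
If $\ell(a)>-b_+$, consider the coefficient of the first series at $a+2\sum_{I_+}x_i$. It vanishes, and this expresses $\mu(a)$ through the values of $\mu$ at finitely many fixed translates of $a$ of higher level. If $\ell(a)<-b_-$, the coefficient of the second series at $a$ does the same. Since $b_+>b_-$, one of these two cases always applies. This completes the induction.

The quasipolynomial that represents $\mu$ on the side $\ell<0$ is thus negligible at every negative level. Hence it is zero.

Next, multiplication by a Laurent polynomial preserves the property of being negligible at all levels. Multiplying $\Mm$ by $\prod_{i\notin I_0}(1-y^{x_i})$, we see that
$$
\Bigl(\sum_i\sum_{m\ge1}\ga_i\,y^{mx_i}\Bigr)\prod_{j\in I_0}\frac1{1-y^{x_j}}
$$
has this property. Its part of level zero is the generating series of the system $I_0$. This proves (b).

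At level $j\neq0$ we obtain a linear relation on $U$ among translates of the partition function of $I_0$. The coefficients of this relation are the $\ga_i$ for which $j/\ell(x_i)$ is a positive integer. The partition function is a nonnegative, nonzero quasipolynomial on $U$, so the average of its constituent polynomials is nonzero. Average the relation and compare terms of top degree. This shows that its coefficients sum to zero, and (a) follows by induction on $|j|$.
\end{proof}

\subsection{Two consequences}
Let $\F'$ be a field with a real valuation that is trivial on $\Q$, and let $\fm$ be the set of elements of positive valuation.

\begin{prop}\label{prop:trop}
Given a system, let $\xi:P\to\F'$ be an additive map such that each $\xi_i=\xi(x_i)$ is nonzero and has valuation $w_i>0$. Suppose that $a=\sum w_ix_i$ is irrational and lies in a null region. Then
$$
\sum\ga_i=0\qquad\text{and}\qquad\prod\xi_i^{\ga_i}\in1+\fm.
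$$
\end{prop}

\begin{proof}
We use induction on the rank of $P$; in rank zero the list is empty. Put $c=\sum x_i$, $s_0=\min w_i$ and $I_0=\{i:w_i>s_0\}$. The set
$$
P'=\{p\in P_\Q:\val\xi(p)>s_0\}
$$
is a proper subspace, and it contains $x_i$ exactly when $i\in I_0$. We have
$$
a_0:=a-s_0c=\sum_{i\in I_0}(w_i-s_0)x_i.
$$
Since $a$ is irrational, the $x_i$ with $i\in I_0$ span a hyperplane that does not contain $c$. This hyperplane must be $P'$, and $a_0$ is irrational in it. Write $P'=\ker\ell$, with $\ell$ primitive and $\ell(c)>0$.

Again by irrationality, the segment from $a$ to $a_0$ meets the walls transversely and one at a time. It moves in the direction $-c$, so Lemma~\ref{le:wall} applies at each wall in turn. In particular (a) and (b) of that lemma hold at $a_0$.

Choose $p\in P$ with $\ell(p)=1$. For $i\notin I_0$ we have $x_i-\ell(x_i)p\in P'$. Hence $\val\xi(p)=s_0$ and
$$
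\xi_i\in\ell(x_i)\,\xi(p)\,(1+\fm).
$$
By (a), both conclusions hold for the sum and product over $i\notin I_0$. By (b), the inductive hypothesis applies to the system $I_0$ and the map $\xi/\xi(p)$. It shows that $\sum_{I_0}\ga_i=0$, so the powers of $\xi(p)$ cancel and $\prod_{I_0}\xi_i^{\ga_i}\in1+\fm$.
\end{proof}

\head{Proof of Proposition~\ref{prop:fano}.}
Mass linear functions form a rational subspace of $\ft$ \cite{MT1}, so we may assume that the $\ga_i$ are integers. Since $c_1$ is K\"ahler, so is $a+sc_1$ for every $a\in L^*_\R$ and all large $s$. Take $a$ to be irrational and decrease $s$ to zero. Lemmas~\ref{le:null} and \ref{le:wall} then show that every region is null.

Passing from lattice sums to integrals, we find that $\sum\ga_im_i$ has integral zero over almost every fiber of the map $\R_+^N\to L^*_\R$ given by $m\mapsto\sum m_ix_i$. So, if $\xi\in L_\R$ has positive coordinates,
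$$
0=\int_{\R_+^N}\Bigl(\sum_i\ga_im_i\Bigr)e^{-\sum m_j\xi_j}\,dm=\frac1{\prod\xi_j}\sum_i\frac{\ga_i}{\xi_i}.
$$
Thus $\sum\ga_i/x_i=0$ as a rational function. The $x_i$ are primitive and lie in an open half space, so two of them are proportional only if they are equal. Hence the $\ga_i$ sum to zero over each equivalence class. \qed

\section{The Gromov--Witten invariants of $M_H$}\label{s:GW}

We now prove that (i) implies (iii) in Theorem~\ref{thm:main}. Lemma~\ref{le:ML} identifies $H^*(X)$ with $H^*(M\times S^2)$. This identification preserves the Poincar\'e pairing, and it preserves $c_1$ because $\sum\ga_i=0$. We write $\tau=t+fs$ with $t,s\in H^*(M)$. The Novikov rings of both manifolds are completed with respect to a class $[\om]+\lambda f$ that is K\"ahler on both.

\subsection{Fiber classes}
For a projective toric manifold with facet classes $D_j$, let
$$
\Ii=\sum_\beta Q^\beta\Ii_\beta(z),\qquad
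\Ii_\beta(z)=\prod_j\frac{\prod_{r\le0}(D_j+rz)}{\prod_{r\le D_j(\beta)}(D_j+rz)}.
$$
For a degree two class $p$, define the derivation $\mathsf d_p$ by $\mathsf d_pQ^\beta=p(\beta)Q^\beta$, and put $\theta_p=p+z\,\mathsf d_p$. Let $\Ll$ be Givental's Lagrangian cone, which encodes the genus zero invariants; we reverse the usual sign of $z$. We use the following results.

\begin{itemize}
\item[(G1)] The series $z\Ii$ lies on $\Ll$. This is the toric mirror theorem, with no positivity assumption \cite{Br}.
\item[(G2)] The tangent space $\Tt$ to $\Ll$ at $z\Ii$ is its own orthogonal for the form ${\rm Res}_{z=0}(u(z),v(-z))\,dz$. It is generated over the completed ring of Novikov variables and $z$ by the series $A(\theta)\Ii$, where $A$ is a polynomial. There is a class $\tau^0$, with coefficients of positive valuation, such that $\Tt/z\Tt$ is the quantum cohomology at $\tau^0$. Here $\Ii$ corresponds to a unit, and $\theta_p$ acts as quantum multiplication by $\hat p=p+\mathsf d_p\tau^0$. See \cite[\S2]{Gi2}.
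\item[(G3)] The cone is recovered from any one of its points by a formula that involves only the cup product and the operators $\theta_p$ \cite[Thm.~1]{Gi2}.
\item[(G4)] The big quantum cohomology is generically semisimple \cite[Thm.~1.3]{Ir1}. In particular, the algebra $(H^*(M)\otimes\F[[t]],*)$ has no nonzero nilpotent elements.
\end{itemize}

\begin{prop}\label{prop:fiber}
The manifolds $X$ and $M\times S^2$ have the same genus zero invariants in fiber classes.
\end{prop}

\begin{proof}
Here $\Ii$, $\Ll$ and $\Tt$ refer to $M$. Modulo $q$, the series of $X$ is obtained from $\Ii$ by replacing $x_i$ with $x_i-\ga_if$. It therefore equals $\Ii+fg$, where $g=\sum Q^eg_e$ and $g_e=-\sum_i\ga_i\,\p\Ii_e/\p x_i$. In this derivative the $x_i$ are treated as independent variables.

Modulo $q$, the descendant potential of $M\times S^2$ is the differential of that of $M$. So its cone consists of the points $u+fv$, where $u\in\Ll$ and $v$ is tangent to $\Ll$ at $u$. By (G1) and (G3), it suffices to show that $zg\in\Tt$.

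By (G2), we must show that $z\bigl(g(z),(A(\theta)\Ii)(-z)\bigr)$ has no pole at $z=0$ for each homogeneous polynomial $A$. By homogeneity, its coefficient of $Q^d$ is $z^{\deg A-n-c_1(d)}$ times the number
\begin{equation}\label{eq:pair}
\sum_{e\in L}\int_Mg_e(1)\,A(x+e-d)\,\Ii_{d-e}(-1).
\end{equation}
We therefore need this number to vanish when $\deg A<n+c_1(d)$. The definitions give the following identities of power series in the $x_i$:
\begin{align*}
\Ii_e(1)\,\Ii_{d-e}(-1)&=\prod_ix_i\,\rho_{d_i}(e_i+x_i),\\
g_e(1)&=\Ii_e(1)\,\bigl(\Psi(e+x)-\Psi(x)\bigr).
\end{align*}
(The second follows from $\Ii_e(1)=\prod\Gamma(1+x_i)/\Gamma(1+e_i+x_i)$.) The term involving $\Psi(x)$ vanishes in cohomology by Corollary~\ref{cor:power}. So \eqref{eq:pair} equals $\sum_e\res_e(R\Psi)$, where $R=A(\xi-d)\prod\rho_{d_i}(\xi_i)$. This is zero by Proposition~\ref{prop:res}.
\end{proof}

In particular, when $s=0$ we have $u\circ w=u*w$ for $u,w\in H^*(M)$.

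\begin{lemma}\label{le:const}
Let $Y$ be as in Lemma~\ref{le:Y}, and suppose that it satisfies the divisor equation $\p_pY=\mathsf d_pY$ for $p\in L^*$. Let $C_Y$ be quantum multiplication by $Y$, restricted to $s=0$. Then each $\tr C_Y^m$ is a rational constant, independent of both $t$ and $Q$.
\end{lemma}

\begin{proof}
Let $\nabla Y$ be the endomorphism $w\mapsto\p_wY$ of $H^*(M)\otimes\F[[t]]$. For $u\in H^*(M)$, equation \eqref{eq:Y2} says that $\p_uC_Y=[\nabla Y,C_u]$. Since $C_u$ commutes with $C_Y$,
$$
\p_u\tr C_Y^m=m\tr\bigl(C_Y^{m-1}[\nabla Y,C_u]\bigr)=0.
$$
Taking $u=p\in L^*$ and using the divisor equation, we find that $\mathsf d_p\tr C_Y^m=0$ for all $p$. So only the coefficient of $Q^0$ can be nonzero.
\end{proof}

\subsection{Sections}
\begin{prop}\label{prop:S}
We have $S(t)=1$ for all $t\in H^*(M)$.
\end{prop}

\begin{proof}
By Lemma~\ref{le:const}, the characteristic polynomial of $C_S$ has constant rational coefficients. By (G4), it suffices to show that all its roots equal $1$, and this can be checked at any one value of $t$.

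Apply (G2) to $X$, and write $\tau^0=t_0+fs_0+q\tau_1+O(q^2)$. For $\beta\in H_2(X;\Z)$ put $m_j=D_j(\beta)$. Comparing coefficients shows that the series $\Ii_X$ of $X$ satisfies
$$
\prod_{m_j>0}\prod_{r=0}^{m_j-1}(\theta_{D_j}-rz)\,\Ii_X=Q^\beta\prod_{m_j<0}\prod_{r=0}^{-m_j-1}(\theta_{D_j}-rz)\,\Ii_X.
$$
Hence, in the quantum cohomology of $X$ at $\tau^0$,
\begin{equation}\labell{eq:bat}
\prod_{m_j>0}\hat D_j^{\,m_j}=Q^\beta\prod_{m_j<0}\hat D_j^{\,-m_j}.
\end{equation}
Setting $q=0$ and restricting to the fiber gives a ring homomorphism to the quantum cohomology of $M$ at $t_0$. It kills $\hat f=f+q\tau_1+O(q^2)$. Let $y_i$ be the image of $\hat x_i$.

First take $\beta=(d,0)$ in \eqref{eq:bat}. There is $d\in L$ with all $d_i>0$, so the $y_i$ are invertible. Then $\prod y_i^{d_i}=Q^d$ for all $d\in L$.

Next take $\beta=(0,1)$. Since $f\circ f=0$ at every $\tau$, the quantum square of $\hat f$ is divisible by $q$. Its coefficient of $q$ is the sum of $2f\circ\tau_1$ and the term of the product $f\cdot f$ that is defined by $\Phi_1$. The first summand restricts to zero on the fiber. The second restricts to $S(t_0+fs_0)$, which equals $S(t_0)*\exp_*(s_0)$ by \eqref{eq:Y1}. So the coefficient of $q$ in \eqref{eq:bat} gives
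\begin{equation}\label{eq:Sy}
S(t_0)*\exp_*(s_0)=\prod_iy_i^{\ga_i}.
\end{equation}

Let $\chi$ be an algebra homomorphism from the quantum cohomology of $M$ at $t_0$ to the algebraic closure $\F'$ of $\F$. The numbers $\xi_i=\chi(y_i)$ are the values on the $x_i$ of an additive map $L^*\to\F'$. Multiplication by $y_i$ has a matrix whose entries have nonnegative valuation, and whose reduction modulo $\fm$ is the nilpotent operator $x_i\cup$. Therefore $w_i=\val\xi_i>0$. Similarly $\chi(s_0)\in\fm$.

The relations $\prod\xi_i^{d_i}=Q^d$ show that $\sum w_ix_i=[\om]$. By Lemma~\ref{le:null} and Proposition~\ref{prop:trop}, we have $\prod\xi_i^{\ga_i}\in1+\fm$. So $\chi(S(t_0))\in1+\fm$ by \eqref{eq:Sy}. But $\chi(S(t_0))$ is algebraic over $\Q$, and nonzero algebraic numbers have valuation zero. Hence $\chi(S(t_0))=1$. Every eigenvalue of $C_S$ at $t_0$ arises from such a $\chi$.
\end{proof}

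\head{Proof of Theorem~\ref{thm:main}.}
It remains to finish the proof that (i) implies (iii). Let $\Phi'=\sum q^b\Phi'_b$ be the potential of $M\times S^2$. We show by induction that $\Phi_b=\Phi_b'$. The case $b=0$ is Proposition~\ref{prop:fiber}.

Suppose that $b\ge1$ and that equality holds in lower degrees. The coefficient of $q^b$ in the associativity equations shows that $\delta=\Phi_b-\Phi'_b$ satisfies \eqref{eq:wdvv}. Also $\p_f\delta=b\delta$. Define $Y$ as in Lemma~\ref{le:Y}. Because of \eqref{eq:Y1} and the identity $b\delta=(Y,1)$, it suffices to show that $Y$ vanishes when $s=0$.

If $b=1$, this follows from Proposition~\ref{prop:S} applied to $\ga$ and to $0$.

If $b\ge2$, we use the grading by complex degree. Thus $\deg Q^d=c_1(d)$, and the coordinate of $t$ along a class in $H^{2j}(M)$ has degree $1-j$. On both manifolds $c_1(d,b)=c_1(d)+2b$. The dimension formula then shows that $Y$ is homogeneous of degree $2-2b\neq0$. So, for $m\ge1$, the constant $\tr C_Y^m$ of Lemma~\ref{le:const} has nonzero degree and must vanish. Thus $Y$ is nilpotent, and $Y=0$ by (G4).

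The genus zero invariants therefore agree. The two Frobenius manifolds are generically semisimple by (G4), and they have the same Euler vector field. By Teleman's theorem \cite[Thm.~1]{Te}, these data determine the invariants in every genus. \qed

\section{Contracting loops}\label{s:contr}

\begin{prop}\label{prop:bundle}
Let $M$ be a toric $\CP^{r-1}$-bundle over $\CP^1$, where $r\ge2$, with any toric symplectic form. If $H$ is mass linear with integer coefficients, then $\La_H$ contracts in $\Ham(M,\om)$.
\end{prop}

\begin{proof}
Write $M$ as the bundle of lines in $E=\bigoplus_{i=1}^r\Oo(-a_i)$, where $\min a_i=0$. Let $h$ be the class pulled back from a point of the base, and let $u$ be the first Chern class of the dual of the tautological bundle. The facet classes are $u-a_ih$ for $i\le r$, together with two copies of $h$. Moreover $[\om]=\lambda h+\lambda'u$ with $\lambda,\lambda'>0$.

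Apply \eqref{eq:R} to the last two facets, and then to the first $r$. This gives $\ga_{r+1}+\ga_{r+2}=0$ and
\begin{equation}\label{eq:det}
\sum_{i\le r}\ga_i=0,\qquad\sum_{i\le r}\ga_ia_i=0.
\end{equation}
The function $\ga_{r+1}(\eta_{r+1}-\eta_{r+2})$ is inessential with integer coefficients, so its loop contracts. After subtracting it, we may assume that $\La_H$ acts on the $i$th summand of $E$ with weight $\ga_i$, up to an overall sign.

Put $V_0=\bigoplus\C^{a_i+1}$ and $V_1=\bigoplus\C^{a_i}$. Let $\mathcal A$ be the set of holomorphic maps $A:V_0\otimes\Oo\to V_1\otimes\Oo(1)$ over $\CP^1$ that are surjective at every point. Failure of surjectivity at a given point has complex codimension $r+1$. So the complement of $\mathcal A$ in the vector space of all maps has complex codimension at least $r\ge2$. Hence $\pi_2(\mathcal A)=0$.

The submanifolds
$$
M_A=\mathbb P(\ker A)\subset\CP^1\times\mathbb P(V_0),\qquad A\in\mathcal A,
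$$
inherit the product of the Fubini--Study forms of sizes $\lambda$ and $\lambda'$. They form a symplectic bundle over $\mathcal A$, on which the group $G=U(V_0)\times U(V_1)$ acts.

The monomial exact sequences $0\to\Oo(-a_i)\to\Oo^{a_i+1}\to\Oo(1)^{a_i}\to0$ define a point $A_0\in\mathcal A$ with kernel $E$. The form on $M_{A_0}$ is $T$-invariant and K\"ahler, and has class $[\om]$. So Delzant's theorem identifies $M_{A_0}$ equivariantly with $(M,\om)$.

The loop $\La_H$ is induced by the loop in $G$ that has weight $\ga_i$ on both $\C^{a_i+1}$ and $\C^{a_i}$. This loop fixes $A_0$. By \eqref{eq:det} it lies in $SU(V_0)\times SU(V_1)$, and hence bounds a disc $g:D^2\to G$. The map $z\mapsto g(z)A_0$ is a sphere in $\mathcal A$, over which our bundle has clutching loop $\La_H^{\pm1}$. Since $\pi_2(\mathcal A)=0$, this bundle is trivial. Thus $\La_H$ contracts in the identity component of the symplectomorphism group, which equals $\Ham(M,\om)$ because $M$ is simply connected.
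\end{proof}

\head{Proof of Theorem~\ref{thm:contr}.}
Necessity is \cite[Prop.~1.22]{MT1}. For sufficiency, recall that inessential functions with integer coefficients give contractible loops. By Proposition~\ref{prop:fano}, this settles the Fano case. When $n\le3$, essential functions occur only on $\CP^2$-bundles over $\CP^1$ \cite[Thms.~1.3, 1.4]{MT1}. All the remaining cases are therefore covered by Proposition~\ref{prop:bundle}. \qed

\medskip
The contraction in Proposition~\ref{prop:bundle} passes through deformations of the complex structure of $M$. The following example suggests that the general case needs a different construction. Let $M$ be the bundle of lines in $\Oo\oplus\Oo(-1)\oplus\Oo(-2)\oplus\Oo(-3)$ over $\CP^2$. Give the four facets that correspond to these summands the coefficients $1,-3,3,-1$, and give the others coefficient zero. Then \eqref{eq:R} holds, so the Seidel element is trivial by Theorem~\ref{thm:main}. However, the complex structure of $M$ is rigid.

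\begin{quest}
In this example, does $\La_H$ have finite order in $\pi_1(\Ham(M,\om))$ for every toric symplectic form $\om$?
\end{quest}

\end{document}
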